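\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[width=16cm,top=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

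\title{A short proof of the Hopf bifurcation theorem\\
for piecewise smooth nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinherr Zazo and Rademacher determined the Hopf bifurcation in systems whose
nonlinear part is only piecewise smooth, such as those with drag terms
$u_i|u_j|$. We give a short proof of their theorem that treats all dimensions and
all linear parts at once. One contraction produces the branch of periodic orbits.
In coordinates built from this branch, one Lyapunov function gives both uniqueness
and stability. Invariant manifolds, averaging and return maps are not needed. We
also obtain a closed formula for the first Lyapunov coefficient in any dimension,
and we correct the explicit value of the second.
\end{abstract}

\noindent\textbf{\small Key words:} {\small Andronov--Hopf bifurcation, nonsmooth
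systems, Lyapunov coefficient, Lyapunov function}

\smallskip
\noindent\textbf{\small AMS subject classifications:} {\small 34C23, 37G15, 34D20}

\section{Introduction}\label{s:intro}

When an equilibrium loses stability through a pair of complex eigenvalues, one
wants to know on which side of the threshold small oscillations exist and whether
they are stable. For a smooth vector field this is decided by the first Lyapunov
coefficient, the number $\sigma$ in the amplitude equation
$\dot r=\mu r+\sigma r^3$; see \cite{Kuz}. Models of ships and wheels
\cite{BTH,SRship} contain terms $u_i|u_j|$, for which this number is not defined.
The amplitude equation then becomes $\dot r=\mu r+\Sigma_1r^2$, and the
oscillations grow linearly in $\mu$.

Steinherr Zazo and Rademacher \cite{SR} made this precise for systems
\begin{equation}\label{e:sys}
\dot u=A(\mu)u+G(u),\qquad u\in\R^n,
\end{equation}
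in which a simple pair of eigenvalues $\mu\pm\rmi\omega(\mu)$ crosses the imaginary
axis, the rest of the spectrum is hyperbolic, and $G(u)=\calO(|u|^2)$ is continuous
and piecewise smooth. Their main result \cite[Theorems 2.3, 3.10, 4.9]{SR} is the
following.
\begin{quote}
\emph{A locally unique Lipschitz branch of periodic orbits bifurcates from $u=0$.
If an explicit coefficient $\Sigma_1$ is nonzero, the amplitude is $-\mu/\Sigma_1$
to leading order, and the orbits exchange stability with the equilibrium. The
bifurcation is supercritical for $\Sigma_1<0$ and subcritical for $\Sigma_1>0$.}
\end{quote}
If $\Sigma_1=0$, a second coefficient $\Sigma_2$ takes over
\cite[Theorems 3.1, 3.12, Corollary 4.4]{SR}. For example, let $n=2$ and
\begin{equation}\label{e:planar}
A(\mu)=\begin{pmatrix}\mu&-\omega\\ \omega&\mu\end{pmatrix},\qquad
G(u)=\begin{pmatrix}
a_{11}u_1|u_1|+a_{12}u_1|u_2|+a_{21}u_2|u_1|+a_{22}u_2|u_2|\\
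b_{11}u_1|u_1|+b_{12}u_1|u_2|+b_{21}u_2|u_1|+b_{22}u_2|u_2|
\end{pmatrix}.
\end{equation}
Then $\Sigma_1=\frac{2}{3\pi}\sigma_\#$ with
$\sigma_\#=2a_{11}+a_{12}+b_{21}+2b_{22}$, and the radius of the orbits is
$-\frac{3\pi}{2\sigma_\#}\mu+\calO(\mu^2)$.

\medskip
We reprove this result, including the case $\Sigma_1=0$, as Theorem~\ref{t:branch},
Corollary~\ref{c:main} and Proposition~\ref{p:formula}. The proof in \cite{SR}
rests on the Lipschitz invariant manifolds of \cite{AW}, straightens the switching
surfaces, and passes to cylindrical coordinates. It then averages, or expands the
return map, first in the plane, next in dimensions $3$ and $n$, and last for a
general linear part. Our proof uses the inverse function theorem, the contraction
principle and Taylor's formula, and makes no distinction between these cases.

The idea is as follows. Suppose that the periodic orbit of amplitude $a$ occurs at
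$\mu=m(a)$. These orbits belong to different parameter values, but together they
fill a surface, and we use $a$ as a coordinate on it. Let $\eta$ be the
displacement from the surface. For \emph{every} small $\mu$ the system then reads
\[
\dot a\approx a\big(\mu-m(a)\big),\qquad \dot\eta\approx B\eta,
\]
with $B$ hyperbolic. The errors are small \emph{relative to the right-hand sides},
because both right-hand sides vanish exactly on true solutions. Hence the obvious
Lyapunov function of this decoupled system is also one for \eqref{e:sys}. It
excludes all other periodic orbits, of any period, and it shows that stability is
decided by whether $m$ increases or decreases. What remains is to differentiate $m$
at $a=0$.

\medskip
Several ingredients come from earlier work. The construction of the branch is the
classical one in a space of periodic functions, with the amplitude scaled out
\cite{CR,CH}. Reductions of this type for Lipschitz perturbations were developed in
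\cite{KMN,BLM}. For smooth systems it is well known that the direction of the
branch determines stability: see \cite{CR} for a proof by Floquet exponents, and
de Oliveira and Hale \cite{dOH}, who read off stability from the sign of the
bifurcation function. Lyapunov functions were applied to smooth Hopf bifurcation in
\cite{NS}. The closest precursor of our coordinates that we know is Duff's theory
of rotated planar vector fields \cite{Duff}, where the cycles for one parameter
value are crossed in a fixed direction by the flow for another. We have not seen
Lemma~\ref{l:nf} or its use here elsewhere. Other Hopf-like bifurcations in
nonsmooth systems are surveyed in \cite{Simpson}. The first Lyapunov coefficient
and its planar values are due to \cite{SR}. Three details of the statements there
need amendment; see Remarks~\ref{r:hyp}, \ref{r:error} and \ref{r:sigma2}.

\medskip
In \S\ref{s:abstract} we prove existence, uniqueness and the stability criterion
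for Lipschitz $G$. In \S\ref{s:coeff} we expand $m$ for piecewise smooth $G$. The
coefficients are evaluated in \S\ref{s:explicit}, and \S\ref{s:wheel} contains an
example.

\section{Abstract setting}\label{s:abstract}

No piecewise structure is needed in this section.

\begin{hypothesis}\label{h:AG}
The matrix $A(\mu)$ is smooth in $\mu$ and has a simple eigenvalue
$\lambda(\mu)=\mu+\rmi\omega(\mu)$ with $\omega_0:=\omega(0)\neq0$. Apart from
$\pm\rmi\omega_0$, no eigenvalue of $A(0)$ lies on the imaginary axis. We have
$G(u)=\calO(|u|^2)$, and the Lipschitz constant $\ell(\rho)$ of $G$ on
$\{|u|\le\rho\}$ tends to $0$ as $\rho\to0$.
\end{hypothesis}

Fix a column $q$ and a row $p$ with $A(0)q=\rmi\omega_0q$, $pA(0)=\rmi\omega_0p$
and $pq=2$. The center eigenspace is $E^{\rm c}=\{\Re(zq):z\in\C\}$, and the
spectral projection onto it is $Pu=\Re((pu)q)$. We write $\mean{\cdot}$ for the
mean over $\varphi\in[0,2\pi]$. The letter $C$ denotes constants that depend only
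on $A$, $G$ and the choice of coordinates.

\begin{theorem}\label{t:branch}
Under Hypothesis~\ref{h:AG} there are $a_*>0$ and a neighborhood $U$ of $0$ with
the following properties.
\begin{enumerate}
\item[(a)] For $0\le a<a_*$, system \eqref{e:sys} with $\mu=m(a)$ has a solution
$u_a$ of period $2\pi/|\nu(a)|$, where
\[
u_a(t)=a\Re\big(q\rme^{\rmi\nu(a)t}\big)+\calO(a^2),\qquad
m(a)=\calO(a),\qquad \nu(a)=\omega_0+\calO(a).
\]
The quantities $m(a)$, $\nu(a)$ and $u_a(\cdot/\nu(a))$ are continuous in $a$, and
Lipschitz if $\ell(\rho)=\calO(\rho)$.
\item[(b)] For small $|\mu|$, every nonzero periodic solution in $U$ is a time
shift of $u_a$ for exactly one $a$ with $m(a)=\mu$.
\item[(c)] Let $\mu=m(a_0)$ with $0<a_0<a_*$, and let $m$ be strictly monotone near
$a_0$. The orbit of $u_{a_0}$ is asymptotically stable if $m$ increases and all
eigenvalues of $A(0)$ other than $\pm\rmi\omega_0$ have negative real part.
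Otherwise it is unstable.
\item[(d)] Let this orbit lie in a locally invariant graph over a neighborhood of
$0$ in $E^{\rm c}$, with Lipschitz constant at most $L$. Within the graph it is
asymptotically stable if $m$ increases and unstable if $m$ decreases, whatever the
other eigenvalues are. Here $L$ is arbitrary, and $a_*$ may depend on it.
\end{enumerate}
Parts (c) and (d) also hold for the equilibrium $u=0$, with ``$m$ increases'' and
``$m$ decreases'' replaced by $\mu<0$ and $\mu>0$.
\end{theorem}

Part (d) is stability within a center manifold, which is the sense in which
\cite{SR} treats unstable transverse directions.

\begin{remark}\label{r:hyp}
Theorem 2.3 of \cite{SR} is stated for Lipschitz $G=\calO(|u|^2)$, but its proof
uses $\ell(\rho)\to0$, through Proposition 2.2 there. This assumption cannot be
dropped. For $(z,y)\in\C\times\R$, the system
\[
\dot z=(\mu+\rmi-|z|)z,\qquad
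\dot y=-y+\max\big(-|z|^2,\min(y,|z|^2)\big)
\]
has a periodic orbit $|z|=\mu$, $y=y_0$ for every $\mu>0$ and every
$|y_0|\le\mu^2$, so uniqueness fails. Also, $\ell(\rho)\to0$ alone does not make
the branch Lipschitz: $\dot z=(\mu+\rmi+|z|\sin|z|^{-1/2})z$ has
$m(a)=-a\sin a^{-1/2}$. For piecewise $C^2$ nonlinearities
$\ell(\rho)=\calO(\rho)$ is automatic; see \S\ref{s:coeff}.
\end{remark}

To prepare the proof, put $u=T(\mu)x$ with $x=(z,y)\in\C\times\R^{n-2}$, where the
smooth real-linear isomorphism $T(\mu)$ block-diagonalizes $A(\mu)$ and
$T(0)(z,0)=\Re(zq)$. Superscripts $z$ and $y$ denote components. The system becomes
\begin{equation}\label{e:x}
\dot x=\Lambda(\mu)x+N(x,\mu),\qquad
\Lambda(\mu)=\diag(\lambda(\mu),B(\mu)),\qquad
N(x,\mu)=T(\mu)^{-1}G(T(\mu)x).
\end{equation}
Set $\eps(\rho):=C(\rho+\ell(C\rho))$, which tends to $0$ with $\rho$. For
$|x|,|\tilde x|\le2\rho$ and small $\mu,\tilde\mu$,
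\begin{equation}\label{e:N}
|N(x,\mu)|\le C|x|^2,\qquad
|N(x,\mu)-N(\tilde x,\tilde\mu)|\le
\eps(\rho)\big(|x-\tilde x|+|\tilde x|\,|\mu-\tilde\mu|\big).
\end{equation}

\subsection{The branch}\label{s:branch}

\begin{proof}[Proof of Theorem~\ref{t:branch}(a)]
Let $C^0$ and $C^1$ denote the spaces of $2\pi$-periodic functions with values in
$\C\times\R^{n-2}$. Put $x_0(\varphi)=(\rme^{\rmi\varphi},0)$ and
$W=\{w\in C^1:\mean{\rme^{-\rmi\varphi}w^z}=0\}$. The function
$x(t)=a(x_0+w)(\nu t)$ solves \eqref{e:x} if $\xi=(\mu,\nu,w)\in\R^2\times W$
satisfies
\begin{equation}\label{e:loop}
\calL(\xi):=\nu(x_0+w)'-\Lambda(\mu)(x_0+w)
=a^{-1}N\big(a(x_0+w),\mu\big)=:\calN_a(\xi),
\end{equation}
where $\calN_0:=0$. The map $\calL:\R^2\times W\to C^0$ is smooth and vanishes at
$\xi_0=(0,\omega_0,0)$. The linearized equation
$D\calL(\xi_0)(\hat\mu,\hat\nu,\hat w)=F$ reads
\begin{equation}\label{e:lin}
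\rmi\hat\nu-\lambda'(0)\hat\mu+\omega_0(\rme^{-\rmi\varphi}\hat w^z)'
=\rme^{-\rmi\varphi}F^z,\qquad
\omega_0(\hat w^y)'-B(0)\hat w^y=F^y.
\end{equation}
Since $\Re\lambda'(0)=1$, the mean of the first equation determines $\hat\mu$ and
$\hat\nu$, and integration then determines $\hat w^z$. The second equation has a
unique periodic solution because $B(0)$ is hyperbolic. So $\calL$ has a smooth
local inverse $\calK$. We restrict it to a closed ball about $0\in C^0$ on which
$\calK$ and $D\calK$ are Lipschitz, $\mu$ is small and $\|w\|_{C^1}\le1$.

By \eqref{e:N}, on the image of this ball $\calN_a$ has size $\calO(a)$ and
Lipschitz constant $\calO(\eps(a))$, and
\[
\|\calN_a(\xi)-\calN_b(\xi)\|_{C^0}\le4\eps(b)\,(b-a)/b
\qquad\text{for }0\le a<b.
\]
Thus $\calN_a\circ\calK$ is a uniform contraction of the ball for small $a$.
Applying $\calK$ to its fixed point gives a solution $\xi_a=(m(a),\nu(a),w_a)$ of
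\eqref{e:loop} with
\begin{equation}\label{e:est}
\|\xi_a-\xi_0\|\le Ca,\qquad
\|\xi_a-\xi_b\|\le C\eps(b)\,(b-a)/b\quad\text{for }0\le a<b.
\end{equation}
Now $u_a(t)=a\,T(m(a))(x_0+w_a)(\nu(a)t)$ has the stated properties.
\end{proof}

If $G=\calO(|u|^2)$ is merely Lipschitz, $\calN_a\circ\calK$ is still a compact
self-map of the ball. Schauder's theorem then gives, for each small $a$, a solution
with the three estimates displayed in (a). So this part of \cite[Theorem 2.3]{SR}
holds without $\ell(\rho)\to0$.

\subsection{The branch as a coordinate}\label{s:chart}

Fix a small $\rho=:a_*$, write $\eps=\eps(\rho)$, and let
$|\mu|\le\rho+\max_{[0,\rho]}|m|=\calO(\eps)$. Define
\[
\psi(a\rme^{\rmi\varphi})=a\,w_a(\varphi),\qquad
\Psi(\zeta,\eta)=(\zeta,\eta)+\psi(\zeta),\qquad
(\zeta,\eta)\in\C\times\R^{n-2},\quad|(\zeta,\eta)|<\rho.
\]
For $a\le b<\rho$ and $|\varphi-\theta|\le\pi$, the estimates \eqref{e:est} give
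\[
|a\,w_a(\varphi)-b\,w_b(\theta)|\le C\eps\big(a|\varphi-\theta|+b-a\big)
\le C\eps\,|a\rme^{\rmi\varphi}-b\rme^{\rmi\theta}|.
\]
So $\psi$ has Lipschitz constant $\calO(\eps)$, and $\Psi$ is a bi-Lipschitz map
onto an open neighborhood of $0$. We choose $U$ such that $T(\mu)^{-1}U$ lies in
this neighborhood for all small $\mu$. In the coordinates $(\zeta,\eta)$, the
periodic solution of amplitude $a$ is the uniform rotation
$(a\rme^{\rmi\nu(a)t},0)$. From now on we write
\[
a=|\zeta|,\qquad d=a\big(\mu-m(a)\big).
\]

\begin{lemma}\label{l:nf}
If $x(t)=\Psi(\zeta(t),\eta(t))$ solves \eqref{e:x}, then for almost every $t$
\begin{equation}\label{e:nf}
\dot a=d+\calO(\eps)(|d|+|\eta|),\qquad
\dot\eta=B(0)\eta+\calO(\eps)(|d|+|\eta|).
\end{equation}
\end{lemma}

\begin{proof}
The functions $\zeta$, $\eta$ and $a$ are Lipschitz in $t$. Fix a time $t_0$ at
which they are differentiable, and let $m$ and $\nu$ be evaluated at $a(t_0)$. We
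compare $x$ with $\tilde x=\Psi(\tilde\zeta,0)$, where
$\tilde\zeta(t)=\zeta(t_0)\rme^{\rmi\nu(t-t_0)}$. This is an exact solution for the
parameter $m$, and
\[
x-\tilde x=(\zeta-\tilde\zeta,\eta)+\psi(\zeta)-\psi(\tilde\zeta).
\]
The difference $\psi(\zeta)-\psi(\tilde\zeta)$ is bounded by
$C\eps|\zeta-\tilde\zeta|$, and $\zeta-\tilde\zeta$ vanishes at $t_0$. Hence, at
$t_0$,
\[
\dot x-\dot{\tilde x}=\Delta+\calO(\eps)|\Delta|,\qquad
\Delta:=(\dot\zeta-\rmi\nu\zeta,\dot\eta).
\]
At $t_0$ we also have $x=\tilde x+(0,\eta)$ and
$\tilde x=(\zeta,0)+\calO(\eps a)$. So \eqref{e:x} and \eqref{e:N} give
\begin{align*}
\dot x-\dot{\tilde x}
&=\big(\Lambda(\mu)-\Lambda(m)\big)\tilde x+(0,B(\mu)\eta)+N(x,\mu)-N(\tilde x,m)\\
&=\big((\lambda(\mu)-\lambda(m))\zeta,\;B(0)\eta\big)+\calO(\eps)(|d|+|\eta|).
\end{align*}
The last line is $\calO(|d|+|\eta|)$. Therefore so is $\Delta$, and $\Delta$ itself
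equals an expression of the form in the last line. Its second component is the
equation for $\eta$. For $a>0$ its first component gives the equation for
$\dot a=\Re(\bar\zeta\dot\zeta)/a$, since $\Re(\lambda(\mu)-\lambda(m))=\mu-m$. If
$a(t_0)=0$, then $\dot a=0=d$.
\end{proof}

\subsection{Uniqueness and stability}\label{s:lyap}

\begin{proof}[Proof of Theorem~\ref{t:branch}(b)--(d)]
We may assume the $y$-coordinates were chosen so that $B(0)=\diag(B_+,B_-)$ and
$\pm\eta_\pm\cdot B_\pm\eta_\pm\ge\beta|\eta_\pm|^2$ for some $\beta\in(0,1]$. For
a constant $\kappa\in(0,1]$, fixed before $\rho$, let
\[
V=\int_0^a\sgn\big(\mu-m(r)\big)\,\mathrm{d}r+\kappa\big(|\eta_+|-|\eta_-|\big).
\]
Along a solution each of the three terms is Lipschitz in $t$. Where $d\ne0$ the
integral has derivative $\sgn(d)\dot a$, and where $d=0$ its derivative is at most
$|\dot a|$ in modulus. Where $\eta_\pm=0$, the derivative of $|\eta_\pm|$ is zero
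if it exists. So for small $\rho$, Lemma~\ref{l:nf} yields almost everywhere
\begin{equation}\label{e:V}
\dot V\ge|d|+\kappa\beta|\eta|-C\eps(|d|+|\eta|)
\ge\tfrac12\kappa\beta\,(|d|+|\eta|).
\end{equation}

(b) Integrating \eqref{e:V} over a period gives $\eta\equiv0$ and $d\equiv0$. A
nonzero periodic solution therefore starts on a circle $\{|\zeta|=a,\ \eta=0\}$
with $m(a)=\mu$, and this circle is the orbit of $u_a$.

(c) Let $\gamma=\{a=a_0,\ \eta=0\}$. On a small compact neighborhood of $\gamma$,
the function $|d|+|\eta|$ vanishes only on $\gamma$, and
\begin{equation}\label{e:Vloc}
V-V|_\gamma=\mp|a-a_0|+\kappa\big(|\eta_+|-|\eta_-|\big),
\end{equation}
with the upper sign if $m$ increases. Consider a solution that stays in this
neighborhood for $t\ge0$. By \eqref{e:V}, the uniformly continuous function
$|d|+|\eta|$ is integrable on $[0,\infty)$. So the solution converges to $\gamma$,
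and $V\le V|_\gamma$ along it. Consequently $\gamma$ is unstable if
\eqref{e:Vloc} takes positive values arbitrarily close to $\gamma$, and
asymptotically stable if \eqref{e:Vloc} is negative off $\gamma$. The latter holds
when $m$ increases and there is no $\eta_+$. The former holds in all other cases.

(d) For small $\rho$, any two points of the graph satisfy
$|y-\tilde y|\le L'|z-\tilde z|$, with $L'$ independent of $\rho$ and $\mu$. Comparing a
point $\Psi(\zeta,\eta)$ of the graph with $\Psi(a_0\zeta/a,0)$ gives
$|\eta|\le(L'+1)|a-a_0|$. Take $\kappa=1/(2L'+2)$. On the graph the first term of
\eqref{e:Vloc} then determines the sign, and the argument of (c) applies.

For the equilibrium, take $a_0=0$ and $\gamma=\{0\}$. Then \eqref{e:Vloc} holds
with the upper sign if $\mu<0$ and the lower sign if $\mu>0$.
\end{proof}

\section{Lyapunov coefficients}\label{s:coeff}

We now assume that $G$ is piecewise $C^k$, $k\ge2$, in the following sense.

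\begin{hypothesis}\label{h:Ck}
The map $G$ is continuous, and at each point it agrees with one of finitely many
$C^k$ maps $G^{(j)}$. These are defined near $0$ and satisfy $G^{(j)}(0)=0$ and
$DG^{(j)}(0)=0$.
\end{hypothesis}

This includes the setting of \cite{SR}, where $G$ is $C^k$ up to the boundary in
the four regions cut out by two transversal switching surfaces. Indeed, each region
contains an open cone near $0$, so $G=\calO(|u|^2)$ forces the value and the
derivative of each piece to vanish at $0$.

We use a standard fact about \emph{continuous selections}; cf.\ \cite{Scholtes}. If
a continuous function $g$ on an interval agrees at each point with one of finitely
many $K$-Lipschitz functions $g_j$, then $g$ is $K$-Lipschitz. To see this, note
that by continuity only those $g_j$ with $g_j(t)=g(t)$ are used near a given $t$.
So $|g(t')-g(t)|\le K|t'-t|$ for $t'$ near $t$, and on an interval this suffices.

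Applied on segments, this gives $\ell(\rho)=\calO(\rho)$. The limit
\[
G_2(u):=\lim_{t\downarrow0}t^{-2}G(tu)
\]
exists, because $t^{-2}G(tu)$ is continuous in $t>0$ and approaches the finite set
of values $\frac12D^2G^{(j)}(0)[u,u]$. The map $G_2$ is locally Lipschitz and
positively homogeneous of degree two. Put $N_2(x,\mu)=T(\mu)^{-1}G_2(T(\mu)x)$, and
define real functions $\chi,\Omega$ of $\varphi$ and the \emph{first Lyapunov
coefficient} $\Sigma_1$ by
\begin{equation}\label{e:S1}
\chi+\rmi\Omega:=\rme^{-\rmi\varphi}N_2^z(x_0,0)
=\rme^{-\rmi\varphi}p\,G_2\big(\Re(q\rme^{\rmi\varphi})\big),\qquad
\Sigma_1:=\mean{\chi}.
\end{equation}

For the second coefficient we require that the switching surfaces cut $E^{\rm c}$
transversally. This holds for the systems in which \cite{SR} computes it.

\begin{hypothesis}\label{h:trans}
Hypothesis~\ref{h:Ck} holds with $k\ge4$. There are finitely many real $C^2$
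functions $h_i$ with $h_i(0)=0$ and $Dh_i(0)q\ne0$, such that $G$ equals a single
$G^{(j)}$ on each component of the complement of $\bigcup_i\{h_i=0\}$.
\end{hypothesis}

Then, for all but finitely many $\varphi$, a single piece is used in a small cone
around the ray through $x_0(\varphi)$. Its quadratic Taylor term is $N_2$, and we
call its cubic term $N_3$. Let $y_1$ be the $2\pi$-periodic solution of
$\omega_0y_1'=B(0)y_1+N_2^y(x_0,0)$. The \emph{second Lyapunov coefficient} is
\begin{equation}\label{e:S2}
\Sigma_2:=\Re\big\langle\rme^{-\rmi\varphi}
\big(N_3^z(x_0,0)+D_yN_2^z(x_0,0)\,y_1\big)\big\rangle
-\frac{\mean{\chi\Omega}}{\omega_0}.
\end{equation}

\begin{theorem}\label{t:slope}
Assume Hypotheses~\ref{h:AG} and \ref{h:Ck}. The Lipschitz function $m$ satisfies,
for almost every $a$ and as $a\to0$,
\begin{enumerate}
\item[(a)] $m'(a)=-\Sigma_1+o(1)$, and $m'(a)=-\Sigma_1+\calO(a)$ if $k\ge3$;
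\item[(b)] $m'(a)=-\Sigma_1-2(\Sigma_2+c_0\Sigma_1)a+\calO(a^2)$ for some constant
$c_0$, if Hypothesis~\ref{h:trans} holds.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:main}
Assume Hypotheses~\ref{h:AG} and \ref{h:Ck}, and let $U$ and then $|\mu|$ be small.
If $\Sigma_1\ne0$, there is exactly one nonconstant periodic orbit in $U$ when
$\mu\Sigma_1<0$, and none otherwise. Its amplitude is
\[
a=-\mu/\Sigma_1+o(\mu),\qquad\text{with error }\calO(\mu^2)\text{ if }k\ge3.
\]
If Hypothesis~\ref{h:trans} holds and $\Sigma_1=0\ne\Sigma_2$, the same is true
with the condition $\mu\Sigma_2<0$ and $a=\sqrt{-\mu/\Sigma_2}+\calO(\mu)$. In both
cases the orbit exchanges stability with the equilibrium: in the sense of
Theorem~\ref{t:branch}(c),(d), it is stable if it exists for $\mu>0$ and unstable
if it exists for $\mu<0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:slope}, $m$ is strictly monotone near $0$, with
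$m(a)=-\Sigma_1a+\dots$ or $m(a)=-\Sigma_2a^2+\calO(a^3)$. Invert $m$ and apply
Theorem~\ref{t:branch}.
\end{proof}

\begin{remark}\label{r:error}
Since $|z(t)|=a+\calO(a^2)$, the same expansions hold for the radius at any phase,
which is the amplitude used in \cite{SR}. Under Hypothesis~\ref{h:trans}, periodic
orbits correspond bijectively to the small positive zeros of
\[
d=\mu a+\Sigma_1a^2+(\Sigma_2+c_0\Sigma_1)a^3+\calO(a^4).
\]
After division by $\omega$, this is the averaged normal form of
\cite[Theorem 3.1]{SR}. The error $\calO(\mu^2)$, which \cite[Theorem 4.9]{SR}
asserts for $k\ge2$, can fail for $k=2$. Adding the $C^2$ term $u_1|u_1|^{3/2}$ to
the first component of $G$ in \eqref{e:planar} contributes a term of exact order
$a^{3/2}$ to $m$, by \eqref{e:m} below.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:slope}]
Write $\calN_a(\xi_a)=a\phi_a$, so that
$\phi_a=a^{-2}N\big(a(x_0+w_a),m(a)\big)$. Multiply the $z$-component of
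\eqref{e:loop} by $\rme^{-\rmi\varphi}$, and take the mean and the real part. This
gives the exact identity
\begin{equation}\label{e:m}
m(a)=-a\,\sigma(a),\qquad \sigma(a):=\Re\mean{\rme^{-\rmi\varphi}\phi_a^z}.
\end{equation}
By \eqref{e:N} and \eqref{e:est}, $\phi_a$ converges boundedly to
$\phi_0:=N_2(x_0,0)$. Hence $\sigma(a)\to\Sigma_1$.

(a) Let $N^{(j)}$ be the pieces of $N$ and put
$\Gamma_j(a,x,\mu)=a^{-2}N^{(j)}(ax,\mu)$. By Taylor's formula, $\Gamma_j$ has
bounded derivatives in $x$ and $\mu$, satisfies $a\,\partial_a\Gamma_j\to0$
uniformly as $a\to0$, and is $C^{k-2}$ up to $a=0$. For fixed $\varphi$, the
function $a\mapsto\phi_a(\varphi)$ is a continuous selection of the functions
$\Gamma_j\big(a,(x_0+w_a)(\varphi),m(a)\big)$, and $w_a$ and $m(a)$ are Lipschitz
in $a$. So its Lipschitz constant on $[b,2b]$ is $o(1/b)$, and is $\calO(1)$ if
$k\ge3$, uniformly in $\varphi$. The same then holds for $\sigma$, and the claim
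follows from $m'=-\sigma-a\sigma'$.

(b) Now $a\mapsto\phi_a\in C^0$ is Lipschitz and $\xi_a=\calK(a\phi_a)$. Hence
$\xi_a-a\hat\xi$ has Lipschitz constant $\calO(b)$ on $[0,b]$, where
$\hat\xi=(\hat\mu,\hat\nu,\hat w)=D\calK(0)\phi_0$. By \eqref{e:lin},
\[
\hat\mu=-\Sigma_1,\qquad
\hat w=\big(\rme^{\rmi\varphi}(R+\rmi\Theta),\,y_1\big),\qquad
\omega_0R'=\chi-\mean{\chi},\qquad\omega_0\Theta'=\Omega-\mean{\Omega},
\]
with real $R,\Theta$ of mean zero. At phase $\varphi$ on the orbit of amplitude
$a$, the function $h_i$ has the value
$a\Re(Dh_i(0)q\,\rme^{\rmi\varphi})+\calO(a^2)$. So for all $\varphi$ outside a set
of measure $\calO(b)$, a single $\Gamma_j$ is used for $0<a\le b$. For these
$\varphi$ and almost every such $a$, the chain rule gives
\[
\partial_a\phi_a=\hat\phi+\calO(b),\qquad
\hat\phi:=\big(N_3+D_xN_2\,\hat w-\Sigma_1\partial_\mu N_2\big)(x_0,0).
\]
For the remaining $\varphi$, both $\partial_a\phi_a$ and $\hat\phi$ are bounded.
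Integrating in $a$ and $\varphi$, we obtain
$\sigma'(a)=\Re\mean{\rme^{-\rmi\varphi}\hat\phi^z}+\calO(a)$.

It remains to identify the contribution of $\hat w^z$ to this mean. At $y=0$ and
$\mu=0$ we have $N_2^z=r^2\rme^{\rmi\varphi}(\chi+\rmi\Omega)$ for
$z=r\rme^{\rmi\varphi}$, and the derivative in the direction $\hat w^z$ is
$R\partial_r+\Theta\partial_\varphi$ at $r=1$. The contribution is therefore
\[
\mean{2R\chi-\Theta\Omega+\Theta\chi'}=-\mean{\Theta'\chi}
=-\big(\mean{\chi\Omega}-\Sigma_1\mean{\Omega}\big)/\omega_0,
\]
where we used $\mean{R\chi}=\omega_0\mean{RR'}=0$ and likewise
$\mean{\Theta\Omega}=0$. Thus $\sigma'(a)=\Sigma_2+c_0\Sigma_1+\calO(a)$, and (b)
follows from \eqref{e:m}.
\end{proof}

\section{Explicit formulas}\label{s:explicit}

In this section $c=\cos\varphi$ and $s=\sin\varphi$.

\subsection{General linear part}

Consider two switching surfaces with distinct tangent planes $l_1u=0$ and $l_2u=0$
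at the origin. Then $G_2$ is a quadratic polynomial in each of four sectors, so
\[
G_2=Q_0+\sgn(l_1u)Q_1+\sgn(l_2u)Q_2+\sgn(l_1u)\sgn(l_2u)Q_3
\]
with homogeneous quadratic $Q_i$. Continuity forces $l_1u$ to divide $Q_1$ and
$Q_3$, and $l_2u$ to divide $Q_2$ and $Q_3$. Hence $G_2$ always has the form in the
next proposition.

\begin{proposition}\label{p:formula}
Let $G_2(u)=E(u)+\sum_i|l_iu|\,M_iu$ with an even function $E$, real rows $l_i$ and
real matrices $M_i$. Then, omitting the terms with $l_iq=0$,
\begin{equation}\label{e:formula}
\Sigma_1=\frac{2}{3\pi}\sum_i|l_iq|
\left(\tr(PM_i)+\Re\frac{l_iPM_iq}{l_iq}\right).
\end{equation}
\end{proposition}

\begin{proof}
The coefficient $\Sigma_1$ is linear in $G_2$, and the shift
$\varphi\mapsto\varphi+\pi$ shows that $E$ contributes nothing. Consider one term
$|lu|Mu$. If $lq=0$, it vanishes on $E^{\rm c}$. Otherwise we may assume $lq>0$,
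since neither side changes when $q$ is multiplied by a phase and $p$ by its
inverse. Let $(K_{ij})$ be the real $2\times2$ matrix of $z\mapsto pM\Re(zq)$,
which represents $PM$ on $E^{\rm c}$. Then
\[
\chi=lq\,|c|\,\big(K_{11}c^2+(K_{12}+K_{21})cs+K_{22}s^2\big).
\]
From $\mean{|c|^3}=\frac{4}{3\pi}$ and $\mean{|c|s^2}=\frac{2}{3\pi}$ we get
$\Sigma_1=\frac{2}{3\pi}\,lq\,(2K_{11}+K_{22})$. Finally, $K_{11}+K_{22}=\tr(PM)$
and $lq\,K_{11}=\Re(lPMq)$.
\end{proof}

For $n=2$ we have $P=I$. With $G$ from \eqref{e:planar} and an arbitrary linear
part, \eqref{e:formula} becomes
\[
\frac{3\pi}{2}\Sigma_1=|q_1|(2a_{11}+b_{21})+|q_2|(a_{12}+2b_{22})
+\Re(q_1\bar q_2)\left(\frac{a_{21}}{|q_1|}+\frac{b_{12}}{|q_2|}\right).
\]
This is the formula of \cite[\S4.4]{SR}, whose coefficient is $\Sigma_1/\omega_0$.
In normal form $q=(1,-\rmi)^{\mathsf T}$, and the right-hand side is $\sigma_\#$.

A generalized absolute value with slopes $p_\pm$ equals
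$\frac12(p_++p_-)v+\frac12(p_+-p_-)|v|$. Using it in place of $|v|$ therefore
multiplies the corresponding coefficient by $\frac12(p_+-p_-)$, as in
\cite[Theorem 4.1]{SR}. By \eqref{e:S1}, $\Sigma_1$ depends only on the restriction
of $PG_2$ to $E^{\rm c}$. So the block-diagonal systems of \cite[\S4.2, \S4.3]{SR}
have the same $\Sigma_1$ as their planar parts.

\subsection{Planar normal form: the second coefficient}

Take \eqref{e:planar} and add to the first component of $G$ the polynomial
\[
a_1u_1^2+a_2u_1u_2+a_3u_2^2
+c_{a1}u_1^3+c_{a2}u_1u_2^2+c_{a3}u_1^2u_2+c_{a4}u_2^3,
\]
and to the second the same polynomial with $b$ in place of $a$. With
$(f,g)=G_2(c,s)$ we have $\chi=cf+sg$ and $\Omega=cg-sf$, so that
\[
-\chi\Omega=cs\,(f^2-g^2)-(c^2-s^2)fg.
\]
Only terms that are even in both $c$ and $s$ have nonzero mean. In particular,
products of a modulus term with a polynomial term drop out. The integral
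$\int_0^{2\pi}|c|^j|s|^{6-j}\,\mathrm{d}\varphi$ is symmetric under
$j\mapsto6-j$ and equals $\frac{5\pi}8,\frac23,\frac\pi8,\frac13$ for $j=6,5,4,3$.
For the modulus terms this gives
\begin{align*}
\int_0^{2\pi}csf^2\,\mathrm{d}\varphi
&=\tfrac\pi4(a_{11}a_{21}+a_{12}a_{22})+\tfrac23(a_{11}a_{22}+a_{12}a_{21}),\\
\int_0^{2\pi}(c^2-s^2)fg\,\mathrm{d}\varphi
&=\tfrac\pi2(a_{11}b_{11}-a_{22}b_{22})
+\tfrac13(a_{11}b_{12}+a_{12}b_{11}-a_{21}b_{22}-a_{22}b_{21}).
\end{align*}
For the quadratic polynomials, the two integrals are
$\frac\pi4(a_1a_2+a_2a_3)$ and $\frac\pi2(a_1b_1-a_3b_3)$. The cubic terms need
only $\mean{c^4}=\mean{s^4}=\frac38$ and $\mean{c^2s^2}=\frac18$. Hence
\eqref{e:S2} becomes
\begin{equation}\label{e:S2planar}
\Sigma_2=\frac{S_c}{8}+\frac{S_q}{8\omega}+\frac{\sigma_2}{2\pi\omega},
\end{equation}
where
\begin{align*}
S_c&=3c_{a1}+c_{a2}+c_{b3}+3c_{b4},\\
S_q&=a_1a_2+a_2a_3-b_1b_2-b_2b_3-2a_1b_1+2a_3b_3,\\
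\sigma_2&=\tfrac23(a_{11}a_{22}+a_{12}a_{21}-b_{11}b_{22}-b_{12}b_{21})
-\tfrac13(a_{11}b_{12}+a_{12}b_{11}-a_{21}b_{22}-a_{22}b_{21})\\
&\quad+\tfrac\pi4(a_{11}a_{21}+a_{12}a_{22}-b_{11}b_{21}-b_{12}b_{22}
-2a_{11}b_{11}+2a_{22}b_{22}).
\end{align*}
If $\sigma_\#=0\neq\sigma_2$ and there are no polynomial terms,
Corollary~\ref{c:main} gives the radius
$\sqrt{-2\pi\omega\mu/\sigma_2}+\calO(\mu)$ of \cite[Theorem 3.12]{SR}. With
polynomial terms, all of \eqref{e:S2planar} must be used.

\begin{remark}\label{r:sigma2}
For $\sigma_\#=0$, our $\sigma_2=-\int_0^{2\pi}\chi\Omega\,\mathrm{d}\varphi$
agrees with the integral expression for this coefficient in \cite[\S4.2]{SR}.
However, its rational part differs from the evaluation printed in
\cite[(1.8)]{SR}. For $a_{11}=a_{22}=1$, $b_{22}=-1$ and all other coefficients
zero, we have $\sigma_\#=0$ and
\[
\sigma_2=\int_0^{2\pi}\big(2|cs|^3+(c^2-s^2)s^4\big)\,\mathrm{d}\varphi
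=\frac23-\frac\pi2<0,
\]
whereas the printed formula gives $\frac{22}9-\frac\pi2>0$.
\end{remark}

\section{An example in three dimensions}\label{s:wheel}

The shimmying wheel of \cite{BTH}, also studied in \cite[\S5]{SR}, has the form
\[
\dot u=Ju+c_4u_3|u_3|\,e_1,\qquad
J=\begin{pmatrix}c_1&c_2&c_3\\1&0&0\\c_5&c_6&c_7\end{pmatrix}.
\]
Let $J$ pass transversally through a Hopf point with eigenvalues
$\pm\rmi\omega_0$ and $\lambda_3=c_1+c_7\ne0$. Proposition~\ref{p:formula} applies
with $l=e_3^{\mathsf T}$ and $M=c_4e_1e_3^{\mathsf T}$. Since $I-P$ is the residue
of $(\lambda-J)^{-1}$ at $\lambda_3$, we find
\[
\Sigma_1=\frac{4}{3\pi}\,c_4|q_3|P_{31},\qquad
P_{31}=-\frac{c_6+c_5\lambda_3}{\lambda_3^2+\omega_0^2}.
\]
If $P_{31}\ne0$, then $q_3\ne0$. So the bifurcation is supercritical when
$c_4(c_6+c_5\lambda_3)>0$ and subcritical when this quantity is negative.

\section{Discussion}

The proof separates two questions. The local dynamics are reduced to the scalar
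function $m$ in \S\ref{s:abstract}, where $G$ is never differentiated. Piecewise
smoothness enters only in the expansion of the identity \eqref{e:m}. This is why
the dimension, the form of the linear part and the degeneracy $\Sigma_1=0$ need no
separate uniqueness or stability arguments.

Hyperbolicity of $B(0)$ is used both in \eqref{e:lin} and in \eqref{e:V}. We have
therefore not treated the supplementary case of an additional zero eigenvalue,
which is considered in \cite[Corollaries 4.3 and 4.7]{SR}.

\end{document}
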